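\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{float}

\newfloat{algorithm}{t}{lop}
\floatname{algorithm}{Algorithm}

\def\PF{\noindent{\em Proof:} }
\def\QED{\mbox{}\hspace*{\fill}{$\Box$}\medskip}
\def\bs{\setminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\def\CC{\mathcal{C}}
\def\AA{\mathcal{A}}
\def\Px{$\ell$-L $k$-CP}
\newcommand{\Oh}{{\mathcal{O}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Optimal Exponent of Bounded Length Graph Recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How fast can one decide whether a $k$-coloring of an $n$-vertex graph can be
turned into another by at most $\ell$ single-vertex recolorings, with every
intermediate coloring proper? Bonsma and Mouawad gave an algorithm with running
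time $\Oh(2^{k(\ell+1)}\ell^\ell\poly(n))$. We show that the best possible
exponent of $k$ is exactly half the exponent $\kappa\le\omega/3$ of clique
detection. Time $\ell^{\Oh(\ell)}k^{\gamma\ell}\poly(n)$ can be achieved for
every $\gamma>\kappa/2$, in particular for $\gamma=0.396$, whereas time
$f(\ell)k^{\gamma\ell}\poly(n)$ cannot be achieved for any $\gamma<\kappa/2$ and
any function $f$. No hypothesis is needed for this. We also give a
single-exponential algorithm whose base is sublinear in $k$: it runs in time
$(k^{3/5}(\log k)^{\Oh(1)})^\ell\poly(n)$. For each fixed $k\ge4$, a base below
$\sqrt{k-2}$ would refute the $t$-Orthogonal Vectors hypothesis.
\end{abstract}

\section{Introduction}
A {\em $k$-coloring} of a graph $G$ gives each vertex one of the colors
$1,\ldots,k$ in such a way that the ends of every edge differ. These colorings
are the vertices of the {\em $k$-Color Graph} $\CC_k(G)$, whose edges join
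colorings that disagree on a single vertex. Reachability in $\CC_k(G)$ can be
decided in polynomial time for $k\le3$~\cite{CHJ11}. For each $k\ge4$ it is
PSPACE-complete, and distances can be superpolynomial~\cite{BC09}. This makes it
natural to ask only for short paths, and to treat their length as a parameter,
as proposed for reconfiguration problems in general in~\cite{MNRSS13}.
\medskip

\noindent
{\em $\ell$-Length $k$-Color Path (\Px):}\\
{\sc Instance:} An $n$-vertex graph $G$, integers $k$ and $\ell$, and
$k$-colorings $\alpha,\beta$ of $G$.\\
{\sc Question:} Is the distance from $\alpha$ to $\beta$ in $\CC_k(G)$ at most
$\ell$?

\medskip
Bonsma and Mouawad~\cite{BM14} (see also~\cite{BMNR14}) proved that \Px\ is
strongly NP-hard for each fixed $k\ge4$, that it is W[1]-hard with parameter
$\ell$, and that it can be solved in time
$\Oh(2^{k(\ell+1)}\ell^\ell\poly(n))$. Independently, Johnson et
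al.~\cite{JKKPP16} obtained the bound $\Oh((k\ell)^{\ell^2+\ell}\ell n^2)$, and
a polynomial algorithm for $k\le3$. We know of no better published bounds.
W[1]-hardness indicates that the exponent of $k$ has to grow with $\ell$, and
guessing one color per step suggests $k^\ell$ as a benchmark. Both of our
algorithms go below this benchmark by a constant factor in the exponent.

Our main result determines the optimal exponent. Define the {\em clique
exponent} $\kappa$ as the infimum of all $\gamma>0$ such that, for every
sufficiently large fixed $t$, a clique on $t$ vertices can be detected in an
$N$-vertex graph in time $\Oh(N^{\gamma t})$. Ne\v{s}et\v{r}il and
Poljak~\cite{NP85} showed that $\kappa\le\omega/3$, where
$\omega<2.372$~\cite{ADVXXZ25} is the exponent of matrix multiplication. We
prove that
\[
\inf\{\gamma>0 \mid \mbox{\Px\ is solvable in time }
f(\ell)k^{\gamma\ell}\poly(n)\mbox{ for some }f\}=\kappa/2,
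\]
and that $f(\ell)=\ell^{\Oh(\ell)}$ suffices for every $\gamma>\kappa/2$. The
lower bound is in Section~\ref{sec:cliquehard} and the algorithm in
Section~\ref{sec:cliquealg}. In particular, \Px\ can be solved in time
$\ell^{\Oh(\ell)}k^{0.396\ell}\poly(n)$. The recently announced bound
$\omega\le9/4$~\cite{OAIomega} would allow every $\gamma>3/8$. The value of
$\kappa$ is unknown, but the equality holds whatever it is, so any progress on
one of the two problems carries over to the other.

When $k$ is small compared to $\ell$, the factor $\ell^{\Oh(\ell)}$ dominates.
In Section~\ref{sec:single} we remove it at the price of a larger exponent, and
obtain time $(k^{3/5}(\log k)^{\Oh(1)})^\ell\poly(n)$. In
Section~\ref{sec:ovhard} we give evidence that some price has to be paid. Under
the $t$-Orthogonal Vectors ($t$-OV) hypothesis, an exponent $\gamma<1/2$ is
incompatible with $f(\ell)=\ell^{o(\ell)}$, and for each fixed $k\ge4$ the base
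of a single-exponential algorithm is at least $\sqrt{k-2}$. This hypothesis was
traditionally derived from the Strong Exponential Time
Hypothesis (see~\cite{Wil05,VW18}). It has lost that support with the announced
refutation of the Exponential Time Hypothesis~\cite{OAIeth}, although we are not
aware of a refutation of the $t$-OV hypothesis itself. Only
Section~\ref{sec:ovhard} refers to it.

\begin{table}[t]
\caption{Bounds for \Px, with factors $\poly(n)$ omitted}
\label{table:summary}
\footnotesize
\centering
\begin{tabular}{|l|c|c|}
\hline
Running time & Possible for & Impossible for\\
\hline
$f(\ell)k^{\gamma\ell}$ & $\gamma>\kappa/2$ (Theorem~\ref{thm:main})
 & $\gamma<\kappa/2$ (Theorem~\ref{thm:cliquehard})\\
\hline
$\ell^{o(\ell)}k^{\gamma\ell}$ & $\gamma>3/5$ (Theorem~\ref{thm:single})
 & $\gamma<1/2$ (Theorem~\ref{thm:ovhard}) (H)\\
\hline
$b^\ell$, with $k\ge4$ fixed & $b=k^{3/5}(\log k)^{\Oh(1)}$
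 & $b<(k-2)^{\kappa/2}$ (Theorem~\ref{thm:cliquehard})\\
 & (Theorem~\ref{thm:single}) & $b<\sqrt{k-2}$ (Theorem~\ref{thm:ovhard}) (H)\\
\hline
\end{tabular}
\end{table}

Table~\ref{table:summary} collects the results; entries marked (H) assume the
$t$-OV hypothesis. The first row is tight. The other two are not: we have not
been able to close the gap between $1/2$ and $3/5$.

Several ingredients come from earlier work. Both algorithms start from the
observation in~\cite{BM14} that a vertex whose two given colors agree needs to
move only if a neighbor takes its color. Grouping choices into the vertices of a
clique instance goes back to~\cite{NP85}, and Koana and Kumabe~\cite{KK26}
recently combined this with the splitting of a tree. They also use reductions
from clique detection with a logarithmic parameter, as we do for fixed $k$.
Encoding many bits by a position in an ordering, as in Section~\ref{sec:ovhard},
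is in the spirit of~\cite{CFGKMPS17}. Section~\ref{sec:single} draws on the
divide-and-conquer method for orderings~\cite{GS87}, on counting in
halves~\cite{BHKK09}, and on path decompositions obtained from random labels
(see e.g.~\cite{Gas26}).

\section{Preliminaries}
Graphs are finite and simple, $N(v)$ is the set of neighbors of $v$, and
$[k]=\{1,\ldots,k\}$. Logarithms without a subscript have base two. Algorithms
are deterministic. When a running time involves a fixed exponent $\gamma$, the
hidden constants and the degree of $\poly(n)$ may depend on $\gamma$. We write
$\dist(\alpha,\beta)$ for the distance in $\CC_k(G)$. A walk in $\CC_k(G)$ is a
{\em recoloring sequence}, and its edges are {\em steps}.

In the reductions, every vertex $v$ has a {\em list} $L(v)\subseteq[k]$ of the
colors that it may use. As observed in~\cite{BC09}, lists can be simulated by
adding a clique $x_1,\ldots,x_k$, where $x_c$ has color $c$ and is joined to all
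$v$ with $c\notin L(v)$. No vertex of this clique can ever be recolored, so
distances are preserved.

In the algorithms we assume $4\le k\le 2n+\ell$. The case $k\le3$ is
polynomial~\cite{JKKPP16}, and among the interchangeable colors not used by
$\alpha$ or $\beta$, it is enough to keep $\ell$. Distances $0$ and $1$ are
recognized directly, and the larger lengths can be tried one after the other.
Hence it suffices to give, for $\ell\ge2$ and $\alpha\ne\beta$, a procedure that
accepts if $\dist(\alpha,\beta)=\ell$ and rejects if $\dist(\alpha,\beta)>\ell$.
We put
\[
S=\{v\mid\alpha(v)\ne\beta(v)\}\qquad\mbox{and}\qquad
N_c(v)=\{u\in N(v)\mid\alpha(u)=c\}.
\]

It will be useful to separate the order of the steps from the colors. Consider a
set $B$ and integers $m(v)\ge1$ for $v\in B$. We give $v$ the {\em segments}
$v^0,\ldots,v^{m(v)}$ and $m(v)$ steps, where the $j$th step {\em ends}
$v^{j-1}$ and {\em begins} $v^j$. The segments $v^j$ with $0<j<m(v)$ are
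{\em inner}. A {\em schedule} is an ordering of all steps that keeps the steps
of each $v$ in their natural order. After a prefix of the schedule that contains
$j$ steps of $v$, the segment $v^j$ is {\em current}. Two segments {\em overlap}
if both are current after some prefix.

A {\em plan} consists of a set $B$ with $S\subseteq B\subseteq V(G)$, numbers
$m(v)$, a schedule, and a color $\chi(\sigma)$ for each segment $\sigma$, such
that
\begin{enumerate}[(R1)]
\item $\chi(v^0)=\alpha(v)$ and $\chi(v^{m(v)})=\beta(v)$ for all $v\in B$,
\item overlapping segments of adjacent vertices have different colors, and
\item $N_{\chi(\sigma)}(v)\subseteq B$ for every segment $\sigma$ of every
$v\in B$.
\end{enumerate}
Its {\em length} is $\sum_{v\in B}m(v)$. A recoloring sequence from $\alpha$ to
$\beta$ yields a plan of the same length, with $B$ the set of recolored
vertices. Conversely, given a plan, color each $v\in B$ by its current segment
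and all other vertices by $\alpha$. By (R1)--(R3), following the schedule then
leads from $\alpha$ to $\beta$ through $k$-colorings, possibly with repetitions.
So $\dist(\alpha,\beta)$ is the minimum length of a plan.

\begin{propo}
\label{prop:closure}
Consider a plan of length $\ell=\dist(\alpha,\beta)$. Then $|B|\le\ell$ and
$|B\bs S|\le\ell/2$. Moreover, if $S\subseteq B'\subseteq B$ and
$N_{\chi(\sigma)}(v)\subseteq B'$ for every inner segment $\sigma$ of every
$v\in B'$, then $B'=B$.
\end{propo}

\PF
Every step of a shortest plan changes a color, so $m(v)\ge2$ for $v\in B\bs S$.
This gives the two bounds. Now restrict the plan to $B'$. Conditions (R1) and
(R2) are inherited, and (R3) is assumed for inner segments. It also holds for
first and last segments: $N_{\alpha(v)}(v)$ is empty, and
$u\in N_{\beta(v)}(v)$ implies $\alpha(u)=\beta(v)\ne\beta(u)$, so $u\in S$. The
restriction is therefore a plan, and it cannot be shorter.
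\QED

\section{Clique-hardness}\label{sec:cliquehard}
Our first reduction starts from the problem that defines $\kappa$.

\medskip
\noindent
{\em $t$-Clique:}\\
{\sc Instance:} A graph $H$ on $N\ge2$ vertices.\\
{\sc Question:} Does $H$ contain $t$ pairwise adjacent vertices?
\medskip

We need two gadgets. The first makes one of $(k-2)^d$ choices, and undoes it,
in $2d+\Oh(1)$ steps. This rate is the source of the factor $1/2$.

Let $k\ge4$ and $a\in\{1,2\}$, and let $X$ be a nonempty set with
$|X|\le(k-2)^d$. Call a word over $[k]$ {\em good} if any three consecutive
letters are distinct. There are $(k-2)^d$ good words of length $d+2$ that start
with $4,3$. Assign a different one to each $x\in X$, and extend it as follows to
a good word $w(x)$ that ends with $4,a$.

First we make the last letter a $4$. If it is not one already, we append $4$;
when the last letter but one is $4$, we first append a letter different from the
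last two. The word now ends with $c,4$ for some $c$. If $c\ne a$, we append $a$.
Otherwise we append $a',a'',4,a$, where $\{a,a',a''\}=\{1,2,3\}$. Thus $w(x)$
has between $d+3$ and $d+8$ letters.

The {\em selector} for $X$ with {\em depth} $d$ and {\em signal} $a$ is the tree
whose vertices are the nonempty proper prefixes of the words $w(x)$, each joined
to the prefix that is one letter shorter. The {\em home color} of a vertex is
its last letter. Its list consists of the home color and all letters that follow
this prefix in some $w(x)$. The root has list $\{3,4\}$ and home color $4$. The
first $d+2$ letters of $w(x)$ determine $x$, so the leaves correspond
bijectively to the elements of $X$. Each leaf has list $\{4,a\}$ and home color
$4$, and we call it {\em active} when it has color $a$.

\begin{propo}
\label{prop:selector}
Every selector has the following properties.
\begin{enumerate}[(1)]
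\item If the root has color $3$, then there is a path from the root to an active
leaf on which no vertex has its home color. It has at least $d+2$ vertices.
\item Starting from the home coloring, any leaf can be made active and the root
can be given color $3$ in at most $d+7$ steps, which recolor only the path
between them.
\end{enumerate}
\end{propo}

\PF
A non-leaf vertex that has left its home color has the home color of one of its
children. That child has then left its home color too, and (1) follows by
descending. For (2), let $w(x)=c_0\ldots c_{r+1}$ and let $v_i$ be the prefix
$c_0\ldots c_i$. Recolor $v_i$ to $c_{i+1}$ for $i=r,r-1,\ldots,0$. At that
moment its parent, if any, has color $c_{i-1}$, and its child on the path, if
any, has color $c_{i+2}$. Its other children have their home colors. All of
these differ from $c_{i+1}$.
\QED

The second gadget is a {\em trigger}: an edge $yy'$ with $L(y)=\{1,2,4\}$ and
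$L(y')=\{1,2\}$, colored $(1,2)$ by $\alpha$ and $(2,1)$ by $\beta$. All further
neighbors of $y$ will have list $\{3,4\}$, and $y'$ has no further neighbors.
Neither vertex can change its color until $y$ takes color $4$. So every
recoloring sequence from $\alpha$ to $\beta$ contains a coloring in which all
further neighbors of $y$ have color $3$. Conversely, whenever they all have
color $3$, the trigger can be {\em switched} from $\alpha$ to $\beta$ in three
steps. While $y$ has color $1$ or $2$, it does not restrict these neighbors.

\paragraph{Construction}
Let $k\ge4$ and $(k-2)^d\ge N$. Take $t$ selectors for $V(H)$ with depth $d$ and
signal $1$, and let $x_i$ be the leaf of the $i$th selector that corresponds to
$x\in V(H)$. Attach to it a path $x_i,x_i',x_i'',x_i'''$. The three new vertices
have lists $\{1,2\}$, $\{2,3\}$, $\{3,1\}$ and home colors $1,2,3$,
respectively. For all $i<j$ and all $x,z\in V(H)$ that are equal or nonadjacent,
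add the edge $x_i'''z_j$. Finally add one trigger, and join $y$ to the $t$
roots. Outside the trigger, both $\alpha$ and $\beta$ are the home coloring. We
set $\ell=2t(d+10)+3$. After the lists are simulated, the graph has
$\Oh(t(d+1)N+k)$ vertices.

\begin{lem}
\label{lem:cliqueYES}
If $H$ has a clique on $t$ vertices, then $\dist(\alpha,\beta)\le\ell$.
\end{lem}

\PF
For $i=1,\ldots,t$, let $x$ be the $i$th vertex of the clique. Recolor
$x_i''',x_i'',x_i'$ to $1,3,2$, in this order, and apply
Proposition~\ref{prop:selector}(2) to $x_i$. An edge between different selectors
causes a conflict only if both of its ends have color $1$. This does not happen,
because the chosen vertices are pairwise adjacent in $H$. Now switch the trigger
and undo all earlier steps.
\QED

\begin{lem}
\label{lem:cliqueNO}
If there is a recoloring sequence from $\alpha$ to $\beta$, then $H$ has a
clique on $t$ vertices.
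\end{lem}

\PF
At some point all roots have color $3$, and then each selector has an active
leaf. If $x_i$ is active, then $x_i',x_i'',x_i'''$ have colors $2,3,1$. So for
active leaves $x_i$ and $z_j$ with $i<j$, the edge $x_i'''z_j$ is absent, which
means that $xz\in E(H)$.
\QED

Lemmas~\ref{lem:cliqueYES} and~\ref{lem:cliqueNO} can be applied with either $d$
or $k$ held constant.

\begin{thm}
\label{thm:cliquehard}
\begin{enumerate}[(1)]
\item If \Px\ can be solved in time $f(\ell)k^{\gamma\ell}\poly(n)$, for some
function $f$ and some $\gamma>0$, then $\gamma\ge\kappa/2$.
\item If for some fixed $k\ge4$ it can be solved in time $b^\ell\poly(n)$ with
$b\ge1$, then $b\ge(k-2)^{\kappa/2}$.
\end{enumerate}
\end{thm}

\PF
Fix $t$. For (1), take $d=t$ and $k=\lceil N^{1/t}\rceil+2$. Then $\ell$ is a
constant, $n=\Oh(N)$, and $k^{\gamma\ell}=\Oh(N^{2\gamma t+23\gamma})$. For (2),
write $b=(k-2)^\gamma$ and take $d=\lceil\log_{k-2}N\rceil$. Then
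$n=\Oh(N\log N)$ and $b^\ell=\Oh(N^{2\gamma t})$. In both cases $t$-Clique is
solved in time $\Oh(N^{2\gamma t+c_0})$, with $c_0$ independent of $t$. Hence
$\kappa\le2\gamma$.
\QED

\section{OV-hardness}\label{sec:ovhard}
We state $t$-Orthogonal Vectors in terms of sets, by identifying a Boolean
vector with the set of its zero coordinates.

\medskip
\noindent
{\em $t$-Orthogonal Vectors ($t$-OV):}\\
{\sc Instance:} Families $\AA_1,\ldots,\AA_t$, each of $N$ subsets of $[D]$.\\
{\sc Question:} Are there $A_i\in\AA_i$ with $A_1\cup\ldots\cup A_t=[D]$?
\medskip

The {\em $t$-OV hypothesis} says that for all $t\ge2$ and $\varepsilon>0$ there
is a constant $C$ such that instances with $D\le C\log N$ cannot be solved in
time $\Oh(N^{t-\varepsilon})$.

We will choose the sets $A_i$ by selectors. Spending a step on every element of
$[D]$ would then be too expensive. Instead we check a whole block of elements in
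$\Oh(t)$ steps, and let the {\em time} at which the block is checked encode
which set is responsible for which element.

\paragraph{Construction}
Let $k\ge4$ and $h\ge1$. After adding dummy elements to all sets, split the
universe into $M=\lceil D/h\rceil\ge1$ blocks of $h$ elements. A {\em slot} is a
map $z:[h]\to[t]$, so there are $K=t^h$ slots. A set $A\in\AA_i$ {\em accepts}
the pair $(j,z)$ if it contains the $x$th element of block $j$ whenever
$z(x)=i$. Sets $A_1,\ldots,A_t$ cover the universe if and only if for each
$j\in[M]$ there is a slot $z_j$ such that all of them accept $(j,z_j)$. Put
\[
\begin{array}{l}
d=\lceil\log_{k-2}N\rceil,\qquad d'=\lceil\log K\rceil,\\[2pt]
W=(4t+5)M+14t+2K(d'+7),\qquad \ell=2td+(2t+1)W.
\end{array}
\]
The graph consists of the following pieces.
\begin{itemize}
\item For each $i\in[t]$, a selector for $\AA_i$ with depth $d$ and signal $1$.
We call its leaves {\em set leaves}. Each set leaf gets $W$ pendant neighbors
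with list $\{1,2\}$ and home color $1$.
\item A selector for the slots with depth $d'$ and signal $2$, called the
{\em clock}.
\item For each $j\in[M]$, a vertex $g_j$ with list $\{3,4\}$ and home color $4$,
and a trigger $y_jy_j'$. We join $y_j$ to $g_j$ and to all $t+1$ roots.
\item For each set leaf $A$ and each $j\in[M]$, a {\em token} $\tau_{A,j}$ with
list $\{1,2,3\}$ and home color $1$. It is joined to $A$, to $g_j$, and to every
clock leaf $z$ such that $A$ does not accept $(j,z)$.
\end{itemize}
Outside the triggers, $\alpha$ and $\beta$ are again the home coloring.

\begin{lem}
\label{lem:ovYES}
If some sets $A_i\in\AA_i$ cover the universe, then
$\dist(\alpha,\beta)\le\ell$.
\end{lem}

\PF
Choose the slots $z_j$ as above, and proceed in three stages.

In the first stage, for each $i$, recolor the pendant neighbors of $A_i$ to $2$
and its tokens to $3$. Then activate $A_i$ by
Proposition~\ref{prop:selector}(2). This takes at most $t(W+M+d+7)$ steps.

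In the second stage, treat the slots $z$ one at a time. Activate $z$ in the
clock, which is possible since no token has color $2$. Then do the following for
each $j$ with $z_j=z$. Recolor the $t$ tokens $\tau_{A_i,j}$ to $2$; none of
them is adjacent to $z$, the only active clock leaf. All tokens adjacent to
$g_j$ now have color $1$ or $2$, so we can recolor $g_j$ to $3$ and switch the
$j$th trigger. Return $g_j$ to $4$ and the $t$ tokens to $3$. When all such $j$
are done, return the clock to its home coloring. The stage takes at most
$2K(d'+7)+M(2t+5)$ steps.

In the third stage, undo the first. The total is at most $2td+2tW+W=\ell$.
\QED

\begin{lem}
\label{lem:ovNO}
If $\dist(\alpha,\beta)\le\ell$, then some sets $A_i\in\AA_i$ cover the
universe.
\end{lem}

\PF
Take a recoloring sequence of length at most $\ell$. When $y_1$ has color $4$,
all roots have color $3$. By Proposition~\ref{prop:selector}(1), each of the $t$
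selectors for the families $\AA_i$ then has an active leaf, and more than $d$ of
its vertices are away from their home color. These vertices account for at least
$2td$ steps. Each set leaf that is ever active forces $2W$ further steps on its
pendant neighbors. Since $\ell<2td+2(t+1)W$, each of these selectors has exactly
one leaf $A_i$ that is ever active.

Fix $j$ and a moment at which $y_j$ has color $4$. Then $g_j$ has color $3$, all
leaves $A_i$ have color $1$, and some clock leaf $z$ has color $2$. The tokens
$\tau_{A_i,j}$ must have color $2$, so they are not adjacent to $z$. Hence every
$A_i$ accepts $(j,z)$.
\QED

It remains to choose $h$ and $k$ in Lemmas~\ref{lem:ovYES} and~\ref{lem:ovNO} so
that $W$ contributes little.

\begin{thm}
\label{thm:ovhard}
Let $0<\gamma<1/2$. Each of the following algorithms for \Px\ would refute the
$t$-OV hypothesis:
\begin{enumerate}[(1)]
\item one running in time $(k-2)^{\gamma\ell}\poly(n)$, for a single fixed
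$k\ge4$;
\item one running in time $\ell^{o(\ell)}k^{\gamma\ell}\poly(n)$.
\end{enumerate}
\end{thm}

\PF
Fix $t$ and $C$, write $\Lambda=\log N$, and let $D\le C\Lambda$.

For (1), let $h$ be a large constant. Then
$W\le(4t+5)C\Lambda/h+\Oh(1)$, so we can arrange that $k^{(2t+1)W}=\Oh(N)$. Also
$(k-2)^d=\Oh(N)$, and therefore $(k-2)^{\gamma\ell}=\Oh(N^{2\gamma t+1})$.

For (2), let $h=\lfloor\log\Lambda/(2\log t)\rfloor$, which is positive for
large $N$. Then $K\le\sqrt\Lambda$ and $W\le C'\Lambda/\log\Lambda$, where $C'$
depends only on $t$ and $C$. Put $\eta=1/((2t+1)C')$ and
$k=\lceil\Lambda^\eta\rceil+3$. Both $k^{(2t+1)W}$ and $k^d$ are at most
$N^{1+o(1)}$. Furthermore $\ell=\Theta(\Lambda/\log\Lambda)$, so
$\ell^{o(\ell)}=N^{o(1)}$. Again
$\ell^{o(\ell)}k^{\gamma\ell}=\Oh(N^{2\gamma t+1})$.

In both cases $n=\Oh(N^2)$. So $t$-OV is solved in time
$\Oh(N^{2\gamma t+c_0})$, with $c_0$ independent of $t$ and $C$. For large $t$,
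this is $\Oh(N^{t-1})$ for every $C$.
\QED

\section{Algorithm with optimal exponent}\label{sec:cliquealg}
We now match Theorem~\ref{thm:cliquehard}(1). In outline, the algorithm guesses
everything about a shortest plan except the identities of the vertices in
$B\bs S$. We will see that the colors can be recovered from these identities, so
that they add no further factors of $k$. There are at most $\ell/2$ unknown
vertices. Each is one of at most $k\ell$ candidates once a suitable earlier
vertex is known. We divide them into $t$ parts of nearly equal size, and express
(R1)--(R3) by conditions that involve two parts at a time. What remains is an
instance of $t$-Clique.

Fix $\gamma>\kappa/2$ and $\gamma'$ with $\kappa<\gamma'<2\gamma$. Choose a
constant $t$ such that $\gamma't\ge2$ and $t$-Clique can be solved in time
$\Oh(N^{\gamma't})$. Choose an integer $r$ with $\gamma'(1+t/r)\le2\gamma$, and
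put
\[
s=|S|,\qquad \lambda=\Bigl(\frac1t+\frac1r\Bigr)\frac\ell2.
\]
Write $v\to u$ if $u\in N(v)$ and $|N_{\alpha(u)}(v)|\le\ell$. For each $v$,
there are at most $k\ell$ vertices $u$ with $v\to u$. Let $\varphi_j(v)$ be the
$j$th smallest color $c$ with $N_c(v)=\emptyset$, if there is one.

\begin{propo}
\label{prop:normal}
If $\dist(\alpha,\beta)=\ell$, then there is a plan of length $\ell$ such that
\begin{enumerate}[(1)]
\item every segment of every $v\in B$ has a color in $\alpha(B)\cup\beta(B)$, or
has color $\varphi_j(v)$ for some $j\le2\ell+1$, and
\item every vertex of $B$ can be reached from $S$ along arcs $v\to u$ inside
$B$.
\end{enumerate}
\end{propo}

\PF
Take a shortest plan, and suppose that a segment $\sigma$ of $v$ violates (1).
Then $\sigma$ is inner. Since $\chi(\sigma)\notin\alpha(B)$, condition (R3)
gives $N_{\chi(\sigma)}(v)=\emptyset$. So $\chi(\sigma)=\varphi_j(v)$ with
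$j>2\ell+1$. There are only $\ell+|B|\le2\ell$ segments, so one of
$\varphi_1(v),\ldots,\varphi_{2\ell+1}(v)$ is the color of no segment. Giving it
to $\sigma$ preserves (R1)--(R3) and removes one violation. Repeating this
yields (1).

Let $B'$ be the set of vertices that can be reached as in (2). If a segment of
$v\in B'$ has color $c$, then $N_c(v)\subseteq B$ by (R3). Hence
$|N_c(v)|\le\ell$ and $N_c(v)\subseteq B'$. Proposition~\ref{prop:closure} gives
$B'=B$.
\QED

A {\em template} describes a plan on indices $1,\ldots,p$ instead of vertices.
It consists of the following data.
\begin{enumerate}[(T1)]
\item An integer $p$ with $s\le p\le\ell$, and a word in $[p]^\ell$ that
contains every index. The word defines steps, segments and a schedule for the
indices.
\item A partition of the segments into {\em classes}. Each class $X$ has an
index $o(X)$ and a function
$\psi_X\in\{\alpha,\beta,\varphi_1,\ldots,\varphi_{2\ell+1}\}$.
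\item A set $Z$ with $[s]\subseteq Z\subseteq[p]$ and $|Z|\le s+r$, and a vertex
$z_i$ for each $i\in Z$. Here $z_1,\ldots,z_s$ is a fixed enumeration of $S$.
\item A partition of $[p]$ into possibly empty {\em parts} $I_1,\ldots,I_t$ with
$|I_h\bs Z|\le\lambda$. Each $i\notin Z$ has a {\em parent} $\pi(i)<i$, which
lies in $Z$ or in the same part as $i$.
\item An integer $\nu(\sigma,h)\in\{0,\ldots,\ell\}$ for every segment $\sigma$
and every $h\in[t]$.
\end{enumerate}
A {\em placement} of the template is a tuple $(u_1,\ldots,u_p)$ of vertices with
$u_i=z_i$ for $i\in Z$ and $u_{\pi(i)}\to u_i$ for $i\notin Z$. It gives the
class $X$, and each segment in it, the color $\chi(X)=\psi_X(u_{o(X)})$. The
placement is {\em valid} if the following conditions hold.
\begin{enumerate}[(C1)]
\item The vertices $u_i$ are pairwise distinct. The colors $\chi(X)$ are defined
and pairwise distinct.
\item The first and last segments of $i$ have colors $\alpha(u_i)$ and
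$\beta(u_i)$, respectively.
\item If a class contains overlapping segments of $i$ and $i'$, then
$u_iu_{i'}\notin E(G)$.
\item If $\sigma\in X$ is a segment of $i$ and $h\in[t]$, then exactly
$\nu(\sigma,h)$ indices $i'\in I_h$ have their first segment in $X$ and satisfy
$u_{i'}\in N(u_i)$.
\item If $\sigma\in X$ is a segment of $i$, then
$|N_{\chi(X)}(u_i)|=\sum_{h=1}^t\nu(\sigma,h)$.
\end{enumerate}
The color of a class depends on one vertex only. Hence each individual condition
in (C1)--(C3) and (C5) reads at most two of the vertices $u_i$, and each
individual condition in (C4) reads one vertex and one part. So every condition
involves at most two parts. This is used in Algorithm~\ref{alg:clique}.

\begin{algorithm}
\caption{{\sc CliqueRecolor}$(G,k,\ell,\alpha,\beta)$}
\label{alg:clique}
\smallskip
For every template, do the following.
\begin{enumerate}
\item For each $h\in[t]$, list the restrictions of placements to $I_h$. Let
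$V_h$ be the set of those that satisfy all conditions involving $I_h$ only.
\item Form a graph $\Gamma$ on the disjoint union of $V_1,\ldots,V_t$. For
$h\ne h'$, join an element of $V_h$ to an element of $V_{h'}$ if together they
satisfy all conditions involving both $I_h$ and $I_{h'}$.
\item If $\Gamma$ has a clique on $t$ vertices, return ``YES''.
\end{enumerate}
If no template succeeds, return ``NO''.
\end{algorithm}

By (T4), the parts can be placed independently of each other. Therefore $\Gamma$
has a clique on $t$ vertices exactly when the template has a valid placement.

\begin{lem}
\label{lem:cliquesound}
If Algorithm~\ref{alg:clique} returns ``YES'', then
$\dist(\alpha,\beta)\le\ell$.
\end{lem}

\PF
Take a valid placement and let $B=\{u_1,\ldots,u_p\}$, which contains $S$. We
check that the schedule and the colors form a plan. Condition (R1) is (C2).
Segments of equal color lie in the same class by (C1), so (R2) follows from
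(C3). For (R3), let $\sigma\in X$ be a segment of $i$. By (C1) and (C2), we have
$\alpha(u_{i'})=\chi(X)$ if and only if the first segment of $i'$ lies in $X$.
Hence (C4) gives $|N_{\chi(X)}(u_i)\cap B|=\sum_h\nu(\sigma,h)$. By (C5), this
is the size of the whole set $N_{\chi(X)}(u_i)$.
\QED

\begin{lem}
\label{lem:cliquecomplete}
If $\dist(\alpha,\beta)=\ell$, then Algorithm~\ref{alg:clique} returns ``YES''.
\end{lem}

\PF
Take a plan as in Proposition~\ref{prop:normal}. By part (2), there is a forest
$F$ on $B$ with root set $S$ such that $v\to u$ whenever $v$ is the parent of
$u$. Enumerate $B$ as $u_1,\ldots,u_p$, starting with the fixed enumeration of
$S$ and listing parents before children. We identify each $u_i$ with its index.
The schedule gives (T1). Let the classes be the sets of segments of equal color.
Part (1) then provides the data in (T2).

Put $q=p-s\le\ell/2$. Start with $Z=S$. As long as $F-Z$ has a component with
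more than $q/r$ vertices, choose in it a deepest vertex whose subtree in $F-Z$
has more than $q/r$ vertices, and add that vertex to $Z$. The components below
it have at most $q/r$ vertices and are never split again. So the chosen subtrees
are disjoint, and at most $r$ vertices are added. This gives (T3).

Assign the components of $F-Z$ one by one, each to a part that is currently
smallest. Such a part has at most $q/t$ vertices, so every part ends up with at
most $q/t+q/r\le\lambda$ vertices. Adding $Z$ to $I_1$ and taking parents from
$F$ gives (T4).

Finally, define $\nu$ by (C4). Then (C1)--(C3) follow from the choice of the
classes, (R1) and (R2), while (C5) follows from (R3). So $(u_1,\ldots,u_p)$ is a
valid placement of this template.
\QED

\begin{lem}
\label{lem:cliquetime}
Algorithm~\ref{alg:clique} runs in time
$\ell^{\Oh(\ell)}k^{\gamma\ell}\poly(n)$.
\end{lem}

\PF
Apart from at most $r$ vertices in (T3), a template consists of $\Oh(t\ell)$
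integers of size $\Oh(\ell+t)$. So there are $\ell^{\Oh(\ell)}n^r$ templates. The
restrictions to $I_h$ are generated by placing the indices of $I_h\bs Z$ in
increasing order, with at most $k\ell$ choices each. Thus $\Gamma$ has at most
$t(k\ell)^\lambda$ vertices, and it can be built in time
$(k\ell)^{2\lambda}\poly(n+\ell)$. The clique test takes time
$\Oh((k\ell)^{\lambda\gamma't})$. The claim follows from
$2\lambda\le\lambda\gamma't=\gamma'(1+t/r)\ell/2\le\gamma\ell$.
\QED

Lemmas~\ref{lem:cliquesound}--\ref{lem:cliquetime} and
Theorem~\ref{thm:cliquehard}(1) together give our main result.

\begin{thm}
\label{thm:main}
For every $\gamma>\kappa/2$, and in particular for every $\gamma>\omega/6$,
$\ell$-Length $k$-Color Path can be solved in time
$\ell^{\Oh(\ell)}k^{\gamma\ell}\poly(n)$. If $0<\gamma<\kappa/2$, then it cannot
be solved in time $f(\ell)k^{\gamma\ell}\poly(n)$ for any function $f$.
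\end{thm}

\section{Single-exponential algorithm}\label{sec:single}
To avoid the factor $\ell^{\Oh(\ell)}$, we must not guess the schedule. The
algorithm of this section has two stages. The first determines $B$, and guesses
only those colors that reveal new vertices of $B$. The second finds the schedule
and the remaining colors by one of two dynamic programs. One of them is fast
when $B$ is small, and the other when few colors remain. Throughout, we put
\[
g=\lceil\log k\rceil\ge2\qquad\mbox{and}\qquad T=g^3.
\]

A {\em frame} consists of a set $B\supseteq S$, integers $m(v)\ge1$ for $v\in B$
with sum $\ell$, and prescribed colors for some of the inner segments. The other
inner segments are {\em open}. We write $p=|B|$, $q$ for the number of
prescribed colors, and $e$ for the number of open segments. Thus $p+q+e=\ell$. A
plan {\em realizes} the frame if it agrees with all of its data.

We encode frames by words of length $\ell$ over the alphabet $[k]\cup\{*,\#\}$.
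Fix an ordering of $V(G)$. To decode a word, start with a queue that contains
$S$, and call a vertex {\em discovered} once it has entered the queue. Read the
letters from left to right, with $v$ denoting the current head of the queue.
\begin{itemize}
\item The letter $*$ gives $v$ its next inner segment, which is open.
\item A letter $c\in[k]$ gives $v$ its next inner segment, with prescribed color
$c$. The undiscovered vertices of $N_c(v)$ are appended to the queue. If there
are none, the word is discarded.
\item The letter $\#$ gives $v$ its last segment and removes $v$ from the queue.
\end{itemize}
The word is also discarded unless the queue first becomes empty at the last
letter. Otherwise we obtain a frame in which $B$ is the set of discovered
vertices.

\begin{lem}
\label{lem:frames}
Every decoded frame satisfies $q\le p$. At most $3^\ell k^q$ words contain
exactly $q$ colors. If $\dist(\alpha,\beta)=\ell$, then some decoded frame is
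realized by a plan.
\end{lem}

\PF
Each color letter discovers a new vertex, so $q\le p$. The number of words is
$\binom{\ell}{q}2^{\ell-q}k^q\le3^\ell k^q$.

Given a shortest plan, write a word while running the decoder. For the head $v$,
go through its inner segments $\sigma$ in order. Write $\chi(\sigma)$ if
$N_{\chi(\sigma)}(v)$ contains an undiscovered vertex, and write $*$ otherwise.
Then write $\#$. By (R3), only vertices of $B$ are discovered. When the queue is
empty, the set $B'$ of discovered vertices satisfies the hypothesis of
Proposition~\ref{prop:closure}, so $B'=B$. The word therefore has length $\ell$,
and the plan realizes its frame.
\QED

For a given frame, let $L(\sigma)$ be the set of colors that (R1), (R3) and the
prescribed colors allow for the segment $\sigma$. It has at most one element
unless $\sigma$ is open. A realization is a schedule together with a choice of
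colors from these lists that satisfies (R2).

\begin{lem}
\label{lem:testone}
Whether a frame can be realized can be decided in time $2^{\Oh(\ell)}k^p\poly(n)$.
\end{lem}

\PF
A {\em state} selects for each $v\in B$ one segment and one color from its list,
such that adjacent vertices get different colors. There are at most
$k^p\prod_v(m(v)+1)\le2^\ell k^p$ states. A transition moves one vertex to its
next segment and gives it a color. Realizations correspond to paths from the
state of first segments to the state of last segments, so a graph search decides
the question.
\QED

The second test rests on the fact that, after some inexpensive guesses, each
open segment matters in three places only: where it begins, where it ends, and
among the segments of similar color. We use the following lemma to exploit this.

\begin{lem}
\label{lem:readthree}
Let $\ell\ge T$. Consider a constraint satisfaction instance with at most
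$e\le\ell$ variables, domains of size at most $k$, and at most $2T$ constraints.
Suppose that each variable occurs in one, two or three constraints, and that
each constraint has at most $4\ell/T$ variables and can be evaluated in time
$2^{\Oh(\ell)}\poly(n)$. Then satisfiability can be decided in time
$g^{\Oh(\ell)}k^{3e/4}\poly(n)$.
\end{lem}

\PF
Give the constraints independent, uniformly random labels from $[g]$. Let $Y_j$
be the set of variables that occur in a constraint with label at most $j$ and
also in a constraint, possibly the same, with label at least $j$. By convexity,
a variable belongs to $Y_j$ with probability at most
\[
1-\Bigl(\frac{j-1}{g}\Bigr)^3-\Bigl(\frac{g-j}{g}\Bigr)^3
\le1-\frac14\Bigl(1-\frac1g\Bigr)^3\le\frac34+\frac1g.
\]
These events are independent for variables that share no constraint. Each
variable shares a constraint with at most $12\ell/T$ variables, itself included,
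and each covariance is at most $1/4$. So $|Y_j|$ has variance at most
$3\ell^2/g^3$. By Chebyshev's inequality, it exceeds its mean by $2\ell/g$ or
more with probability at most $3/(4g)$. Hence some labeling satisfies
$|Y_j|\le3e/4+3\ell/g$ for all $j$. We find one by trying all of the at most
$g^{2T}\le g^{2\ell}$ labelings.

The set $Y_j$ contains all variables of the constraints with label $j$, and each
variable belongs to $Y_j$ for an interval of values of $j$. For $j=1,\ldots,g$,
compute the table of assignments to $Y_j$ that satisfy the constraints with
label $j$ and, if $j>1$, agree on $Y_{j-1}\cap Y_j$ with an entry of the
previous table. The instance is satisfiable if and only if the last table is
nonempty. Since $k\le2^g$, each table has at most
$k^{3e/4+3\ell/g}\le8^\ell k^{3e/4}$ possible entries.
\QED

\begin{lem}
\label{lem:testtwo}
If $\ell\ge g^4$, then whether a frame can be realized can be decided in time
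$g^{\Oh(\ell)}k^{3e/4}\poly(n)$.
\end{lem}

\PF
Put $w=\lceil\ell/T\rceil\le2\ell/T$. We make two guesses about a realization.

First, cut its schedule into $T$ consecutive {\em phases} of at most $w$ steps
each, and guess the phase of every step. We try all maps from the steps to $[T]$
that are nondecreasing on the steps of each vertex and take no value more than
$w$ times. There are at most $T^\ell$ of them.

Second, sort the open segments by color, and mark the color of every $w$th one.
Since $e<\ell$, fewer than $T$ colors are marked. The unmarked colors form at
most $T$ maximal intervals, and each interval contains the colors of at most $w$
open segments. We guess the marked colors, and for each open segment either its
marked color or its interval, with at most $w$ segments per interval. There are
at most $k^T(2T)^\ell$ possibilities, and $k^T\le2^{g^4}\le2^\ell$. So the total
number of guesses is $g^{\Oh(\ell)}$.

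Fix a guess and restrict the lists accordingly, discarding the guess if a list
becomes empty. The segments that were assigned an interval are the
{\em variables}, and their lists are the domains. The colors of all other
segments are now known. Let $a(\sigma)$ be the phase of the step that begins
$\sigma$, or $0$ for a first segment. Let $b(\sigma)$ be the phase of the step
that ends it, or $T+1$ for a last segment. We say that $\sigma$ {\em touches}
phase $h$ if $h\in\{a(\sigma),b(\sigma)\}$. Two segments $\sigma,\sigma'$ of
adjacent vertices form a {\em forced pair} if $a(\sigma)<b(\sigma')$ and
$a(\sigma')<b(\sigma)$. A forced pair overlaps in every schedule with the
guessed phases. We discard the guess if some forced pair has two known and equal
colors. Otherwise we impose the following constraints.
\begin{itemize}
\item For each interval: every forced pair that consists of a variable of this
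interval and either another such variable or a segment of known color has
different colors.
\item For each phase $h$: the steps of phase $h$ can be ordered, keeping the
order at each vertex, so that the following holds. After the earlier phases and
any prefix of this ordering, no two current segments that touch $h$ and belong
to adjacent vertices have the same color.
\end{itemize}
The colors of a realization that matches the guess satisfy these constraints.

Conversely, suppose that they are satisfied, and concatenate the orderings of
the phases into a schedule. Let $\sigma,\sigma'$ be overlapping segments of
adjacent vertices. If they form a forced pair, then their colors differ: by the
initial check, by an interval constraint, or because they are variables of
different intervals. Otherwise, since overlapping implies
$a(\sigma)\le b(\sigma')$ and $a(\sigma')\le b(\sigma)$, we may assume by
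symmetry that $a(\sigma')=b(\sigma)=h$ for some $h\in[T]$. Both segments touch
$h$. As $a(\sigma)\le h$, the later of their two beginnings lies in phase $h$,
and directly after it both are current. The constraint for phase $h$ shows that
their colors differ. Hence (R2) holds, and the frame is realized.

There are at most $2T$ constraints. Each variable occurs in one interval
constraint and in at most two phase constraints, and each constraint has at most
$2w\le4\ell/T$ variables. Interval constraints are evaluated directly. For a
phase constraint, note that the condition on a prefix depends only on its set of
steps. So it can be evaluated in time $2^{\Oh(\ell)}\poly(n)$, by searching for
a chain of permitted subsets that grows from the empty set to the whole phase,
one step at a time. Now apply Lemma~\ref{lem:readthree}.
\QED

Algorithm~\ref{alg:single} combines the two tests.

\begin{algorithm}
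\caption{{\sc FrameRecolor}$(G,k,\ell,\alpha,\beta)$}
\label{alg:single}
\begin{enumerate}
\item If $\ell<g^4$, return the answer of Algorithm~\ref{alg:clique} with
$\gamma=3/5$.
\item Decode every word in $([k]\cup\{*,\#\})^\ell$ that contains at most
$\ell/2$ colors. For each resulting frame, test whether it can be realized,
using Lemma~\ref{lem:testone} if $p\le3e/4$ and Lemma~\ref{lem:testtwo}
otherwise.
\item Return ``YES'' if some frame can be realized, and ``NO'' otherwise.
\end{enumerate}
\end{algorithm}

\begin{lem}
\label{lem:singletime}
Algorithm~\ref{alg:single} returns ``YES'' if $\dist(\alpha,\beta)=\ell$, and
``NO'' if $\dist(\alpha,\beta)>\ell$. It runs in time
$g^{\Oh(\ell)}k^{3\ell/5}\poly(n)$.
\end{lem}

\PF
Exhaustive search gives $\kappa\le1$, so $\gamma=3/5$ is allowed in Line~1. In
that case $\ell^{\Oh(\ell)}=g^{\Oh(\ell)}$, and the claims follow from
Lemmas~\ref{lem:cliquesound}--\ref{lem:cliquetime}.

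Now let $\ell\ge g^4$. A decoded frame has $q\le p$, and hence $q\le\ell/2$. So
correctness follows from Lemma~\ref{lem:frames} and the fact that a realization
is a plan of length $\ell$. Using $q\le p$ once more, we get
\[
q+\min\Bigl\{p,\frac{3e}{4}\Bigr\}
\le\frac{3q+2p}{5}+\frac15\,p+\frac45\cdot\frac{3e}{4}
=\frac35(p+q+e)=\frac{3\ell}{5}.
\]
A word with $q$ colors is therefore handled in time
$g^{\Oh(\ell)}k^{3\ell/5-q}\poly(n)$. There are at most $3^\ell k^q$ such words,
and summing over $q\le\ell/2$ gives the bound.
\QED

Since $g=\lceil\log k\rceil$, Lemma~\ref{lem:singletime} proves our last result.

\begin{thm}
\label{thm:single}
For $k\ge4$, $\ell$-Length $k$-Color Path can be solved in time
\[
\bigl(k^{3/5}(\log k)^{\Oh(1)}\bigr)^\ell\poly(n),
\]
where the hidden constant and the polynomial do not depend on $k$ or $\ell$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{ADVXXZ25}
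J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
More asymmetry yields faster matrix multiplication.
In {\em Proceedings of SODA}, 2025.

\bibitem{BHKK09}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
Counting paths and packings in halves.
In {\em Proceedings of ESA}, 2009.

\bibitem{BC09}
P.~Bonsma and L.~Cereceda.
Finding paths between graph colourings: PSPACE-completeness and superpolynomial
distances.
{\em Theoretical Computer Science}, 410:5215--5226, 2009.

\bibitem{BM14}
P.~Bonsma and A.~E. Mouawad.
The complexity of bounded length graph recoloring.
arXiv:1404.0337, 2014.

\bibitem{BMNR14}
P.~Bonsma, A.~E. Mouawad, N.~Nishimura, and V.~Raman.
The complexity of bounded length graph recoloring and CSP reconfiguration.
In {\em Proceedings of IPEC}, LNCS 8894, pages 110--121, 2014.

\bibitem{CHJ11}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Finding paths between 3-colorings.
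{\em Journal of Graph Theory}, 67:69--82, 2011.

\bibitem{CFGKMPS17}
M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and
A.~Soca{\l}a.
Tight lower bounds on graph embedding problems.
{\em Journal of the ACM}, 64(3), 2017.

\bibitem{Gas26}
S.~Gaspers.
Path decompositions of sparse graphs via Gaussian sweeps and faster exponential
algorithms.
arXiv:2611.05146, 2026.

\bibitem{GS87}
Y.~Gurevich and S.~Shelah.
Expected computation time for Hamiltonian path problem.
{\em SIAM Journal on Computing}, 16:486--502, 1987.

\bibitem{JKKPP16}
M.~Johnson, D.~Kratsch, S.~Kratsch, V.~Patel, and D.~Paulusma.
Finding shortest paths between graph colourings.
{\em Algorithmica}, 75:295--321, 2016. arXiv:1403.6347.

\bibitem{KK26}
T.~Koana and S.~Kumabe.
On problems exactly as hard as FPT = W[1].
arXiv:2612.10657, 2026.

\bibitem{MNRSS13}
A.~E. Mouawad, N.~Nishimura, V.~Raman, N.~Simjour, and A.~Suzuki.
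On the parameterized complexity of reconfiguration problems.
In {\em Proceedings of IPEC}, 2013.

\bibitem{NP85}
J.~Ne\v{s}et\v{r}il and S.~Poljak.
On the complexity of the subgraph problem.
{\em Commentationes Mathematicae Universitatis Carolinae}, 26:415--419, 1985.

\bibitem{OAIomega}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, github.com/openai/math, October 2026.

\bibitem{OAIeth}
OpenAI.
The Exponential Time Hypothesis is false.
Preprint, github.com/openai/math, October 2026.

\bibitem{VW18}
V.~Vassilevska Williams.
On some fine-grained questions in algorithms and complexity.
In {\em Proceedings of the International Congress of Mathematicians}, 2018.

\bibitem{Wil05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
{\em Theoretical Computer Science}, 348:357--365, 2005.

\end{thebibliography}

\end{document}
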